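# A computer-free proof of the speed bounds for the Klee–Minty chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Klee–Minty chain each 1 of a binary sequence flips at rate one, together with all bits to its right. The main theorem of Balogh and Pemantle places the lower and upper speeds of the leftmost 1 between 1.646 and 2.92. We prove the slightly stronger bounds 1.647 and 2.9 from a single balance equation. Every step can be checked by hand.

## 1. Introduction

Each site of $\mathbb Z$ carries a bit and an independent rate-one Poisson clock. Initially there is a leftmost 1, called the *front*. When the clock at a 1 rings, that bit and all bits to its right are complemented. This is well defined, because the sites between the initial front and any given position form a finite Markov chain.

Let $\sigma_1<\sigma_2<\cdots$ be the times at which the front flips, and let $J_r$ be the distance it moves at time $\sigma_r$. Put
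$$\operatorname{spd}(N)=(J_1+\dots+J_N)/\sigma_N .$$

**Theorem.** From every initial configuration, almost surely,
$$1.647\le\liminf_{N\to\infty}\operatorname{spd}(N)\le\limsup_{N\to\infty}\operatorname{spd}(N)<2.9 .$$

**Previous work.** The chain describes the random edge simplex algorithm on Klee–Minty cubes. Gärtner, Henk and Ziegler [3] determined its expected running time from a random vertex up to a logarithmic factor. Balogh and Pemantle removed that factor by bounding the speed [2, Theorem 2], with stated constants 1.646 and 2.92. (The strict sign printed there between the two speeds is to be read as $\le$, since their equality is posed as an open problem.) Simulations by Antal, ben-Avraham, Ben-Naim and Krapivsky [1] give a speed of about 1.7624. I know of no proof of the bounds other than that of [2].

The lower bound in [2] comes from a floating-point computation over about $2^{19}$ words, with a list of about 200 exceptional words. The upper bound comes from stochastic comparisons of conditioned clock races, followed by numerical evaluation of a double series and an integral.

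That evaluation also needs repair in the arXiv version. Write $H_j=1+\frac12+\dots+\frac1j$. The proof there uses $\mathbb E H_{\Theta_1+\Theta_2}<2$, where $\mathbb P(\Theta_i\ge j)=H_j/j$. But already $\mathbb E H_{\Theta_1}=\sum_jH_j/j^2>2.4$.

**What is new.** Both bounds are derived from the balance equation (1).

- For the upper bound, three special cases of (1) replace the clock races, the auxiliary random walk and the numerical integration.
- For the lower bound, a new inequality for two adjacent bits (Lemma 4) and an exact formula for the speed (10) replace the computer program. The remaining arithmetic is one small table, three comparisons and six discriminants.

Following the first three runs of the configuration is an idea from [2], which also contains versions of (2) and (3). Equations for word probabilities appear in [1], where neighbouring bits are shown to be positively correlated in a variant with a pinned front. We use no result of these papers. Besides standard probability, we use only Euler's identity $\sum_{i\ge2}H_{i-1}/i^2=\zeta(3)=1.20205\ldots$

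## 2. The balance equation

We read configurations starting from the front. Let $a,b,c$ be the lengths of the first three runs, so that the configuration begins $1^a0^b1^c$. A run may be infinite, and a missing run has length 0.

Let $X_r$ and $Y_r$ be the configurations just before and just after $\sigma_r$, and let $Y_0$ be the initial one. Then $J_r=a(X_r)$ and $Y_r=\theta X_r$, where $\theta$ deletes the first run and complements the rest. In particular, the first two runs of $Y_r$ have lengths $b(X_r)$ and $c(X_r)$.

A *word* is a finite binary string beginning with 1. We identify it with the event that the configuration begins with that string. Let $n(w)$ be the number of 1's in $w$, let $\bar w$ be its complement, and let $w^i$ be $w$ complemented from position $i$ onwards.

Let $\nu$ be the law of $Y_0$ and $P$ the law of $X_1$. The front's clock has rate one and is independent of the other clocks. Hence $P(w)$ is also the expected time spent in $w$ before $\sigma_1$. The word $w$ is left at rate $n(w)$, counting the exit at $\sigma_1$. It is entered at rate one from each $w^i$ with $w_i=0$. Equating the expected numbers of exits and entrances gives
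$$n(w)P(w)=\nu(w)+\sum_{i:\,w_i=0}P(w^i).\tag{1}$$

**Lemma 1.** For $j\ge1$,
$$P(a\ge j)=\nu(a\ge j)/j,\tag{2}$$
$$P(c\ge j\mid a,b)\le\frac{a+1}{a+j},\tag{3}$$
$$P(b\ge j)=E_\nu\frac{\mathbf 1\{b\ge j\}}a+E_P\frac{\mathbf 1\{b<j\le b+c\}}a+\sum_{i>j}\frac{P(a\ge i)}{i-j}.\tag{4}$$

*Proof.* For (2), take $w=1^j$ in (1). In particular, all jumps are almost surely finite.

The right side of (1) for $w1^m$ is termwise at most the right side for $w$. Thus $(n(w)+m)P(w1^m)\le n(w)P(w)$. Taking $w=1^k0^l1$ and $m=j-1$ gives (3).

For $w=1^k0^j$, equation (1) reads
$$kP(1^k0^j)=\nu(1^k0^j)+\sum_{l=1}^{j-1}P(1^k0^l1^{j-l})+P(1^{k+j}).$$
Divide by $k$ and sum over $k\ge1$ to get (4). ∎

Write $w'\to w$ if $w'=w^i$ for some $i$ with $w_i=0$, or if $w'=1^k\bar w$ for some $k\ge1$. These are the *predecessors* of $w$ under one flip.

**Lemma 2.** Almost surely, every limit point of $\operatorname{spd}(N)$ in $[0,\infty]$ is finite and equals $E_\pi a$ for some probability law $\pi$ satisfying
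$$n(w)\pi(w)=\sum_{w'\to w}\pi(w')\qquad\text{for all words }w.\tag{5}$$

*Proof.* We first control long jumps. By (2) and (3), for every initial law,
$$P(c\ge j)\le\sum_{k\ge1}\frac1{k(k+1)}\cdot\frac{k+1}{k+j}=\frac{H_j}j .$$
Apply (4) to the laws of $Y_1$ and $X_2$. Its first term is at most $H_j/j$, because $b(Y_1)=c(X_1)$. Its last term is at most $\sum_{i>j}1/(i(i-j))=H_j/j$. Its middle terms, summed over $j\le M$, give at most $E_P\min(c,M)$. Therefore
$$M\,\mathbb P(b(X_2)\ge M)\le3\sum_{j\le M}H_j/j\le3H_M^2 .$$
By (2), $\mathbb P(J_3\ge M)\le3H_M^2/M^2$ from every initial configuration.

This bound is summable in $M$. By the Markov property, the $J_r$ with $r$ in a fixed residue class modulo 3 are therefore dominated by independent copies of an integrable variable $\xi$. The strong law gives, almost surely for all $M$,
$$\limsup_N\frac1N\sum_{r\le N}(J_r-M)^+\le\mathbb E(\xi-M)^+ .\tag{6}$$
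The right side tends to 0 as $M\to\infty$. Also $\sigma_N/N\to1$, since the gaps between front flips are independent mean-one exponentials.

By (1), for each $w$ the variables
$$n(w)\mathbf 1\{X_r\in w\}-\mathbf 1\{Y_{r-1}\in w\}-\sum_{i:\,w_i=0}\mathbf 1\{X_r\in w^i\}$$
are bounded martingale differences. So, almost surely, their averages tend to 0 for every $w$.

Fix an outcome with all these properties, and a subsequence along which $\operatorname{spd}(N)$ has a limit. By compactness, we may assume that the empirical laws of $X_1,\dots,X_N$ converge weakly along it to a law $\pi$. By (6), the limit of $\operatorname{spd}(N)$ is $E_\pi a<\infty$. The map $\theta$ is continuous where $a<\infty$, so the empirical laws of the $Y_r$ converge to $\pi\circ\theta^{-1}$. Hence (1) holds with $P=\pi$ and $\nu=\pi\circ\theta^{-1}$, which is (5). ∎

From now on, fix a law $\pi$ satisfying (5) with $v:=E_\pi a<\infty$, and write $E=E_\pi$. It remains to show that $1.647\le v<2.9$.

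Lemma 1 used only (1), so it applies to $P=\pi$ and $\nu=\pi\circ\theta^{-1}$. Put $\alpha_j=\pi(a\ge j)$ and $\beta_j=\pi(b\ge j)$. Then (2) gives
$$\beta_j=j\alpha_j,\qquad v=\sum_{j\ge1}\alpha_j=\sum_{j\ge1}\beta_j/j.\tag{7}$$
In particular, $b$ is finite $\pi$-almost surely.

## 3. The upper bound

Equation (4) now reads
$$\beta_j=E\frac{\mathbf 1\{c\ge j\}}b+E\frac{\mathbf 1\{b<j\le b+c\}}a+\sum_{i>j}\frac{\alpha_i}{i-j}.$$
Let $\lambda_j=1/j$, except that $\lambda_2=1/5$. Then $v=\frac3{10}\beta_2+\sum_j\lambda_j\beta_j$. We sum each of the three terms against $\lambda_j$.

**First term.** By (3), the sum is at most $E[\eta(a)/b]$, where $\eta(i)=\sum_j\lambda_j\frac{i+1}{i+j}$. We have $\eta(1)=9/5$, and for $i\ge2$,
$$\eta(i)-\eta(i-1)=\sum_{j\ge2}\frac{(j-1)\lambda_j}{(i+j-1)(i+j)}\le\sum_{j\ge3}\frac1{(i+j-1)(i+j)}=\frac1{i+2}.$$
Here the term $j=2$ is absorbed into the term $j=3$, using $\frac1{5(i+1)}\le\frac1{3(i+3)}$. So the contribution is at most $E\frac9{5b}+\sum_{i\ge2}\frac{\alpha_i}{i+2}$.

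**Second term.** By (3) and $\frac{a+1}{a(a+m)}\le\frac2{m+1}$, the contribution is at most $E\tau(b)$, where $\tau(b)=\sum_{m\ge1}2\lambda_{b+m}/(m+1)$. Explicitly,
$$\tau(1)=2\zeta(2)-2.3<1,\qquad \tau(b)=\frac{2(H_b-1)}{b-1}\quad(b\ge2).$$

**Third term.** The coefficient of $\alpha_i$ is $\sum_{j<i}\lambda_j/(i-j)$. This is $2H_{i-1}/i$, reduced by $\frac3{10(i-2)}$ when $i\ge3$.

Substituting $\alpha_i=\pi(b\ge i)/i$, we obtain
$$v\le E\Big[K(b)+\sum_{i=2}^be_i\Big],\qquad K(b)=\frac9{5b}+\tau(b)+\sum_{i=2}^b\frac{2H_{i-1}}{i^2},$$
where $e_2=\frac3{10}+\frac18$ and $e_i=\frac1{i(i+2)}-\frac3{10i(i-2)}$ for $i\ge3$.

For $b=1$ the bracket is less than 2.8. Only $e_3$ is negative, and $\sum_ie_i=\frac3{10}+\frac5{12}-\frac9{40}=\frac{59}{120}>e_2$. So every partial sum of the $e_i$ is at most $\frac{59}{120}$.

Finally, $K(b)\le2\zeta(3)$ for all $b\ge2$. Indeed, $K(2)=12/5$ and $K(3)=34/15$. For $b\ge4$ we have $H_b\le11b/20$, so
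$$\sum_{i>b}\frac{2H_{i-1}}{i^2}\ge\sum_{i>b}\frac{2H_{i-1}}{i(i+1)}=\frac{2(H_b+1)}{b+1}=\tau(b)+\frac{4(b-H_b)}{b^2-1}\ge\tau(b)+\frac9{5b},$$
and Euler's identity applies. Thus
$$v\le2\zeta(3)+\tfrac{59}{120}<2.9 .$$

## 4. Adjacent bits tend to agree

We need a maximum principle for (5).

**Lemma 3.** Let $\delta\ge0$ be a bounded function on words, and put $\hat\delta(w)=\pi(w)\delta(w)$. If
$$(n(w)+1)\hat\delta(w)\le\sum_{w'\to w}\hat\delta(w')$$
for all $w$, then $\hat\delta=0$.

*Proof.* A word $w'$ is a predecessor of at most $n(w')$ words. All have the same length as $w'$, except possibly one that is shorter by its first run length $a(w')$. Summing the hypothesis over $|w|\le L$ therefore gives
$$\sum_{|w|\le L}\hat\delta(w)\le\sum_{w':\ L<|w'|\le L+a(w')}\hat\delta(w').$$
The words of length $L+k$ on the right have total $\pi$-mass $\alpha_k$. So the right side is at most $v\sup\delta$, and $\sum_w\hat\delta(w)$ converges. The right side is then bounded by the tail of a convergent series, and tends to 0 as $L\to\infty$. ∎

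For a law on two bits, let $z$ and $u=1-z$ be the probabilities that the first bit is 0 and 1. Let $Z$ and $U$ be the probabilities of 00 and 11, and let $s=Z+U$. Put $\kappa=0.91$ and
$$h(z)=\tfrac12+(z-\tfrac12)^2,\qquad D=s-h(z),\qquad A=U+D-\kappa u^2,\qquad B=Z+D-\kappa z^2 .$$
The quantities $D,A,B$ are concave functions of the law. Complementing both bits preserves $D$ and interchanges $A$ and $B$.

**Lemma 4.** If $\pi(w)>0$, the conditional law of the two bits following $w$ satisfies $D,A,B\ge0$.

*Proof.* Let $n=n(w)$. For each predecessor $w'$, take the conditional law of the two bits following $w'$ and complement both bits. Average these laws with weights $\pi(w')/(n\pi(w))$, which sum to 1 by (5). Primes will denote the quantities of this averaged law.

Equation (5) for $w1$, $w11$ and $w00$ gives
$$(n+1)u=nu',\qquad(n+2)U=nU',\qquad nZ=nZ'+U+(z-Z).$$
The last two terms come from the predecessors $w11$ and $w01$ of $w00$. Hence
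$$z'=z-u/n,\qquad(n+1)s=ns'+z,\qquad(n+2)Z=nZ'+s+z.\tag{8}$$
Bound $h(z')$, $u'^2$ and $z'^2$ below by their tangent lines at $z$, $u$ and $z$ respectively. This gives
$$\begin{aligned}
(n+1)D-nD'&\ge z-h(z)-u(2z-1)=(z-\tfrac12)^2,\\
(n+2)(U-\kappa u^2)-n(U'-\kappa u'^2)&\ge0,\\
(n+2)(Z-\kappa z^2)-n(Z'-\kappa z'^2)&\ge s+z-2\kappa z=D+z^2+\tfrac34-2\kappa z.
\end{aligned}$$

By the first line and concavity, $\delta=\max(0,-D)$ satisfies the hypothesis of Lemma 3. (Set $\delta=0$ on words of probability zero.) So $D\ge0$ for every $w$ with $\pi(w)>0$.

Adding the first line to each of the other two now yields
$$(n+2)A\ge nA',\qquad(n+2)B\ge nB'+2z^2-(1+2\kappa)z+1\ge nB',$$
because $(1+2\kappa)^2<8$. By concavity again, Lemma 3 applies to $\delta=\max(0,-A,-B)$. ∎

Concavity also gives $D',B'\ge0$, which improves the bounds when $n$ is small. With $z'=z-(1-z)/n$, define
$$f_n(z)=\frac{z+nh(z')}{n+1},\qquad g_n(z)=\frac{z+f_n(z)+n\kappa z'^2}{n+2}.$$
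By (8),
$$s-f_n=\frac{nD'}{n+1}\ge0,\qquad(n+2)(Z-g_n)\ge(s-f_n)-nD'=-n(s-f_n).$$
We use this for $n=1,2$, and simply use $D,B\ge0$ for $n\ge3$. In each case
$$s+tZ\ge f(z)+t\,g(z)\qquad(0\le t\le t_*),\tag{9}$$
with the data below. In particular, $s\ge s_*:=\min f$.

| $n(w)$ | $f(z)$ | $g(z)$ | $t_*$ | $s_*$ |
|---|---|---|---|---|
| $1$ | $2z^2-\frac52z+\frac{11}8$ | $(5.64z^2-5.14z+2.285)/3$ | $3$ | $19/32$ |
| $2$ | $\frac32z^2-\frac53z+1$ | $(16.785z^2-10.19z+4.365)/12$ | $2$ | $29/54$ |
| $\ge3$ | $z^2-z+\frac34$ | $0.91z^2$ | $1$ | $1/2$ |

## 5. The lower bound

### An exact formula

Put $S(w)=\pi(w00)+\pi(w11)$. The predecessors of $1^j$ are the words $1^k0^j$, so the middle equation of (8) gives
$$S(1^j)=\frac1{j+1}\Big(\alpha_j-\alpha_{j+1}+\sum_{k\ge1}S(1^k0^j)\Big).$$
Sum over $j\ge1$. By (7), the left side sums to $\beta_2+\sum_{j\ge3}\alpha_j=v-1+\alpha_2$. On the right,
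$$\sum_{j\ge1}\frac{\alpha_j-\alpha_{j+1}}{j+1}=1-\sum_{j\ge1}\frac{\beta_j}{j^2(j+1)}.$$
Since $\beta_j=\sum_k\pi(1^k0^j)$, we obtain
$$v=2-\alpha_2+\sum_{k\ge1}R_k,\qquad R_k=\sum_{j\ge1}\frac{S(1^k0^j)-\pi(1^k0^j)/j^2}{j+1}.\tag{10}$$
All sums converge absolutely by (7).

**Lemma 5.** Let $m_1=0.353$, $m_2=0.427$, and $m_k=0.475$ for $k\ge3$. Then
$$R_k\ge-m_k\,\pi(1^k0)+0.537\,\pi(1^k00)+0.016\,\pi(1^k000).$$

The lemma finishes the proof of the theorem. Indeed, $\sum_km_k\pi(1^k0)=0.353+0.074\alpha_2+0.048\alpha_3$, while $\beta_2=2\alpha_2$ and $\beta_3=3\alpha_3$. So (10) gives
$$v\ge2-\alpha_2-(0.353+0.074\alpha_2+0.048\alpha_3)+1.074\alpha_2+0.048\alpha_3=1.647 .$$

### Proof of Lemma 5

We replace the weights $1/(j+1)$ by geometric weights, for which (9) telescopes.

Fix $k$, and put $x_j=\pi(1^k0^j)$ and $y_j=S(1^k0^j)$. For the word $1^k0^j$ we have
$$n=k,\qquad z=x_{j+1}/x_j,\qquad Z=x_{j+2}/x_j,\qquad s=y_j/x_j .$$
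If $x_j=0$, the inequalities derived below from this word are trivial. Take $f,g,s_*$ from the row $n(w)=k$ above, and use the following constants.

| $k$ | $V$ | $W$ | $C_2$ | $C_3$ |
|---|---|---|---|---|
| $1$ | 1.5 | 0.266 | 0.0419 | 0.4126 |
| $2$ | 1.3 | 0.184 | 0.0169 | 0.3555 |
| $\ge3$ | 1 | 0.232 | 0.0250 | 0.2717 |

They satisfy, for all $z\ge0$,
$$f+Vg-\tfrac1{40}-(\tfrac87V-\tfrac78W)z-W\ge0,\tag{11}$$
$$\tfrac12(f-1)+(C_3-0.016)\,g+(C_2-0.537)z+m_k\ge0.\tag{12}$$
To check this, expand the left sides and round each signed coefficient down. The resulting quadratics $pz^2-qz+r$ all have $q^2<4pr$:

| Inequality | $k$ | Quadratic | $q^2$ is below | $4pr$ is above |
|---|---|---|---|---|
| (11) | $1$ | $4.82z^2-6.5516z+2.2265$ | 42.924 | 42.926 |
| (11) | $2$ | $3.3183z^2-4.0953z+1.2638$ | 16.772 | 16.774 |
| (11) | $\ge3$ | $1.91z^2-1.94z+0.493$ | 3.764 | 3.766 |
| (12) | $1$ | $1.7456z^2-2.4247z+0.8425$ | 5.880 | 5.882 |
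| (12) | $2$ | $1.2248z^2-1.6418z+0.5504$ | 2.6956 | 2.6965 |
| (12) | $\ge3$ | $0.7326z^2-1.012z+0.35$ | 1.0242 | 1.0256 |

**Geometric weights.** For $j\ge2$ let $\omega_j=0.24\,(7/8)^{j-2}$. The sequence $(j+1)\omega_j$ is largest at $j=6,7$, where it is below 0.985. Since $y_j\ge s_*x_j$, it follows that
$$\frac{y_j-x_j/j^2}{j+1}\ge\omega_j\Big(y_j-\frac{x_j}{40}\Big)+d_jx_j,\qquad d_j=\frac{s_*-1/j^2}{j+1}-\Big(s_*-\frac1{40}\Big)\omega_j.\tag{13}$$

We claim that $d_j\ge0$ for $j\ge4$. As $d_j$ increases with $s_*$, it suffices to take $s_*=\frac12$ and check that $0.475\,(j+1)\omega_j\le\frac12-1/j^2$. For $j=4$, $j=5$ and $j\ge6$ respectively, the left side is below $0.437$, $0.459$ and $0.468$. The right side is at least $0.4375$, $0.46$ and $0.472$.

**Telescoping.** Put $G_j=Wx_j+\frac87Vx_{j+1}$. By (9) with $t=V$, together with (11),
$$y_j-\frac{x_j}{40}\ge Wx_j+(\tfrac87V-\tfrac78W)x_{j+1}-Vx_{j+2}=G_j-\tfrac78G_{j+1}.$$
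The $G_j$ are bounded, so summing (13) over $j\ge2$ gives
$$\sum_{j\ge2}\frac{y_j-x_j/j^2}{j+1}\ge0.24\,G_2+d_2x_2+d_3x_3\ge C_2x_2+C_3x_3 .$$
The last step holds because $C_2$ and $C_3$ are the numbers $0.24W+d_2$ and $0.24\cdot\frac87V+d_3$, rounded down.

**The term $j=1$.** We now have $R_k\ge\frac12(y_1-x_1)+C_2x_2+C_3x_3$. Apply (9) to the word $1^k0$ with $t=2(C_3-0.016)\le1$, and then use (12). This gives
$$\tfrac12(y_1-x_1)+(C_3-0.016)x_3+(C_2-0.537)x_2+m_kx_1\ge0 .$$
Hence $R_k\ge-m_kx_1+0.537x_2+0.016x_3$. This proves Lemma 5 and the theorem. ∎
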